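\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\bM}{\mathbf M}
\newcommand{\bz}{\bar z}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diver}{div}

\title[Improved Sobolev regularity]{Improved Sobolev regularity for \\ autonomous Beltrami equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $K>1$, the second derivatives of solutions to a $K$-elliptic autonomous Beltrami equation are integrable to a power strictly larger than Astala's exponent $2K/(K-1)$. This answers a question of Astala, Clop, Faraco, J\"a\"askel\"ainen and Koski. We also show that the optimal exponent is $2+3/K+o(1/K)$ as $K\to\infty$. Both results extend to strongly elliptic Leray-Lions equations in the plane.
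\end{abstract}

\maketitle

\section{Introduction}

We study the second derivatives of solutions to two planar elliptic equations, the autonomous Beltrami equation
\begin{equation}\label{bel}
f_{\bz}=\cH(f_z)
\end{equation}
and its real counterpart, the autonomous Leray-Lions equation
\begin{equation}\label{LL}
\diver A(\nabla u)=0 .
\end{equation}
Solutions are always taken in $W^{1,2}_{\loc}(\Omega)$, where $\Omega\subset\C$ is a domain. The classical links between such equations and quasiconformal maps are described in \cite{AIM}. For \eqref{bel}, ellipticity means that
\begin{equation}\label{lip}
|\cH(w)-\cH(w')|\le k|w-w'|,\qquad w,w'\in\C,\qquad k=\frac{K-1}{K+1}\in(0,1).
\end{equation}

The directional derivatives of a solution to \eqref{bel} are $K$-quasiregular. Hence $f\in C^{1,1/K}_{\loc}$ by Morrey's theorem \cite{Morrey}, and by Astala's theorem \cite{Astala}
\[
f\in W^{2,p}_{\loc}\qquad\text{for all } p<p_K:=\frac{2K}{K-1}.
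\]
Both exponents are sharp for a single quasiregular map, and the recent proof of Iwaniec's conjecture \cite{Agazzi} leads to the same $p_K$. Astala, Clop, Faraco, J\"a\"askel\"ainen and Koski \cite[Theorem 1]{ACFJK} discovered that for \eqref{bel} the H\"older exponent can be raised to
$\alpha_K=\min\{\frac4{3K+1},\frac{K+1}{3K-1}\}$. They also observed that
\[
f_0(z)=z^2|z|^{\gamma-1},\qquad \gamma=\frac3{2K+1},
\]
solves \eqref{bel} with $\cH(w)=-\frac k3\,w^3/|w|^2$, and conjectured that $\gamma$ is the optimal exponent. Huang and Zhu \cite{HZ} have now proved this, including the endpoint.

No further gain is therefore possible on the H\"older scale. On the Sobolev scale, \cite{ACFJK} asks whether $p_K$ can be exceeded. This is not settled by the H\"older theorem, as \cite{HZ} points out. Our first result gives a positive answer.

\begin{thm}\label{beyond}
For every $K>1$ there are $p>\frac{2K}{K-1}$ and $C$, depending only on $K$, such that under \eqref{lip} every solution of \eqref{bel} lies in $W^{2,p}_{\loc}(\Omega)$ and satisfies
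\begin{equation}\label{RH}
\Big(\fint_B|D^2f|^p\Big)^{1/p}\le C\Big(\fint_{2B}|D^2f|^2\Big)^{1/2}
\end{equation}
for all discs $B$ with $2B\Subset\Omega$.
\end{thm}

In particular, the sharp decay $(\fint_{\D(z,r)}|D^2f|^2)^{1/2}\le Cr^{\gamma-1}$ of \cite{HZ} holds for $L^p$-means with this $p$.

Let $p^*(K)$ be the supremum of those $p$ for which all solutions of all equations \eqref{bel} with \eqref{lip} lie in $W^{2,p}_{\loc}$. Theorem \ref{beyond} and the example $f_0$ give
\begin{equation}\label{range}
2+\frac2{K-1}<p^*(K)\le 2+\frac3{K-1}.
\end{equation}
Our second result shows that the upper bound is asymptotically exact.

\begin{thm}\label{sharp}
For every $0<c<3$ there is $K_0$ such that, if \eqref{lip} holds with $K\ge K_0$, then every solution of \eqref{bel} lies in $W^{2,\,2+c/K}_{\loc}(\Omega)$. Consequently
\[
\lim_{K\to\infty}K\big(p^*(K)-2\big)=3 .
\]
\end{thm}

The space $W^{2,2+c/K}$ embeds in $C^{1,c/(2K+c)}$. Taking $c>8/3$, we see that for large $K$ Theorem \ref{sharp} contains \cite[Theorem 1]{ACFJK}. Letting $c\to3$ recovers the exponent $\gamma$ to leading order.

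For \eqref{LL} we use the strong ellipticity condition of \cite{ACFJK}: $A(0)=0$ and
\begin{equation}\label{strong}
|\xi-\xi'|^2+|A(\xi)-A(\xi')|^2\le\Big(K+\frac1K\Big)\langle\xi-\xi',A(\xi)-A(\xi')\rangle,\qquad \xi,\xi'\in\R^2 .
\end{equation}

\begin{cor}\label{LLcor}
Under \eqref{strong}, every solution of \eqref{LL} lies in $W^{2,p}_{\loc}$ for all $p<p^*(K)$. The optimal exponent for this class of equations therefore also satisfies \eqref{range} and equals $2+3/K+o(1/K)$.
\end{cor}

The proof of Theorem \ref{beyond} combines three known results. These are the borderline estimate of Astala, Iwaniec, Prause and Saksman \cite{AIPS}, the real variable method of Caffarelli and Peral \cite{CP} and Shen \cite{Shen}, and the rigidity theorem \cite[Theorem 16]{ACFJK}. The last of these was already suggested in \cite{ACFJK} as evidence for a gain.

For Theorem \ref{sharp} we compare, scale by scale, the entropy of the Jacobian sum $J_{f_z}+J_{f_{\bz}}$ with the energy of $D^2f$. Inequalities of this $L\log L$ type go back to M\"uller \cite{Muller}, and a sharp one for a single Jacobian is in \cite{AIPS}. Near a point of concentration we find the constant by Fourier series on circles, a method used in \cite{BK,ACFJK,HZ}. The new observation is that all other scales are negligible when $K$ is large. Entropy produced there forces $\cH$ to be far from affine at a corresponding scale in the image of $f_z$, and Dorronsoro's theorem \cite{Dorronsoro} limits how often this happens, independently of $K$.

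We do not determine $p^*(K)$ for any fixed $K$, and the gain in Theorem \ref{beyond} is not explicit. It remains open whether equality holds on the right in \eqref{range}.

\section{Directional derivatives}

Throughout the paper $\D_r=\D(0,r)$, matrices carry the Hilbert-Schmidt norm $|\cdot|$, and
\[
F=f_z,\quad G=f_{\bz},\qquad X=f_{zz},\quad Y=f_{z\bz},\quad Z=f_{\bz\bz}.
\]
Thus $J_F=|X|^2-|Y|^2$ and $J_G=|Y|^2-|Z|^2$. By \cite[Proposition 8]{ACFJK}, a solution of \eqref{bel} lies in $W^{2,2}_{\loc}$ and almost everywhere satisfies
\begin{equation}\label{dir}
|DG\,\theta|\le k\,|DF\,\theta|\qquad\text{for all }\theta\in\R^2 .
\end{equation}
This is the $K$-quasiregularity of the directional derivatives. By \cite[Lemmas 9 and 11]{ACFJK} it implies
\begin{equation}\label{cone}
|Y|\le k|X|,\qquad |Z|\le k|X|-(1-k)|Y| .
\end{equation}
So $F$ is $K$-quasiregular and $|D^2f|$ is comparable to $|X|$. In this section we assume only $f\in W^{2,2}_{\loc}$ and \eqref{dir}. We measure the failure of $F$ to have maximal distortion by
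\[
g=k|X|-|Y|\ge0 .
\]

\begin{lem}\label{defect}
If $2B\Subset\Omega$, then $(\fint_Bg^{p_K})^{1/p_K}\le C(K)(\fint_{2B}|X|^2)^{1/2}$.
\end{lem}

\begin{proof}
Let $2B=\D_1$, and let $\phi$ be the principal solution of $\phi_{\bz}=\mu\phi_z$, where $\mu=Y/X$ in $\D_1$ and $\mu=0$ elsewhere. By \cite[Theorem 3.5]{AIPS}, with the exponent $p_K=1+1/k$,
\[
\int_{\D_1}\frac{1-|\mu|/k}{1+|\mu|}\,\big(|\phi_z|+|\phi_{\bz}|\big)^{p_K}\le\pi .
\]
Sto\"ilow factorization gives $F=\psi\circ\phi$ with $\psi$ holomorphic and $\int_{\phi(\D_1)}|\psi'|^2=\int_{\D_1}J_F$. These principal maps form a compact family of homeomorphisms, so $\phi(B)$ has distance at least $c(K)$ from $\partial\phi(\D_1)$. Hence $|\psi'|^2\le C(K)\int_{\D_1}|X|^2$ on $\phi(B)$. Since $g^{p_K}\le(k-|\mu|)|X|^{p_K}$, the claim follows.
\end{proof}

\begin{lem}\label{approx}
There is $N=N(K)$, and for each $\eta>0$ a constant $C_\eta=C(\eta,K)$, with the following property. If $2B\Subset\Omega$, there is a function $h$ on $B$ such that
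\[
\sup_B|h|^2\le N\fint_{2B}|X|^2,\qquad \fint_B|X-h|^2\le\eta\fint_{2B}|X|^2+C_\eta\fint_{2B}g^2 .
\]
\end{lem}

\begin{proof}
Let $B=\D_1$. Suppose the claim fails with $C_\eta=\nu$ for maps $f^\nu$, $\nu=1,2,\dots$, normalized by $\fint_{\D_2}|X^\nu|^2=1$. Testing with $h=0$ shows that $g^\nu\to0$ in $L^2(\D_2)$. After subtracting affine maps and passing to a subsequence, $f^\nu\rightharpoonup f$ in $W^{2,2}(\D_2)$. The limit satisfies \eqref{dir}, because weak $W^{1,2}$-limits of $K$-quasiregular maps are $K$-quasiregular.

For any map in our class, \eqref{cone} gives $|Z|\le k|Y|+g$. Therefore
\[
0\le k^2J_F-J_G\le4g|X|,\qquad 0\le J_F-(1-k^2)|X|^2\le2g|X| .
\]
Apply the first inequality to $f^\nu$. By weak continuity of Jacobians, the limit has $J_G=k^2J_F$. If $F$ is constant, then $X=Y=0$. Otherwise $J_F>0$ almost everywhere, and $DG\,(DF)^{-1}$ has operator norm at most $k$ and determinant $k^2$. It is thus $k$ times a rotation, so $|Y|=k|X|$. By \cite[Theorem 16]{ACFJK}, this equality forces $X$ to be a holomorphic function of $z+\mu_0\bz$ for a constant $\mu_0$ with $|\mu_0|=k$. The mean value property then bounds $|X|^2$ on $\D_1$ by a constant depending only on $K$, which we take as $N$.

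In both cases $J_F=(1-k^2)|X|^2$. The second inequality, applied to $f^\nu$, now gives $\int\zeta|X^\nu|^2\to\int\zeta|X|^2$ for every test function $\zeta$. Hence $X^\nu\to X$ in $L^2(\D_1)$, and the choice $h=X$ gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{beyond}]
We use the following special case of Shen's theorem \cite[Section 4.2]{Shen}. Given $q>2$ and $N$, there are $\eta>0$ and $C$ with this property. Let $u\in L^2(4B_0)$ and $v\in L^q(4B_0)$. Suppose that for each disc $B$ with $2B\subset4B_0$ there is $h$ with
\[
\sup_B|h|^2\le N\fint_{2B}|u|^2,\qquad\fint_B|u-h|^2\le\eta\fint_{2B}|u|^2+\fint_{2B}|v|^2 .
\]
Then $(\fint_{B_0}|u|^q)^{1/q}\le C(\fint_{4B_0}|u|^2)^{1/2}+C(\fint_{4B_0}|v|^q)^{1/q}$.

Take $q=p_K$, $u=X$ and $v=C_\eta^{1/2}g$. Lemmas \ref{defect} and \ref{approx} yield
\[
\Big(\fint_{B_0}|X|^{p_K}\Big)^{1/p_K}\le C(K)\Big(\fint_{8B_0}|X|^2\Big)^{1/2}\qquad\text{whenever } 8B_0\Subset\Omega .
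\]
By Gehring's lemma \cite[Chapter 6]{Giusti}, this reverse H\"older inequality persists for some $p>p_K$ depending only on $K$. A covering argument gives \eqref{RH}.
\end{proof}

\section{Entropy and energy of the Hessian}

Let $f$ solve \eqref{bel}. Set
\[
T=(X,\sqrt2\,Y,Z),\qquad t=|T|,\qquad n=n(T)=|X|^2-|Z|^2,\qquad m(U)=\int_Un .
\]
We call $T$ the Hessian of $f$. Then $|T|^2=\frac12(|DF|^2+|DG|^2)$ and
\begin{equation}\label{two}
n=J_F+J_G=\tfrac12\big(|DF|^2-|DG|^2\big).
\end{equation}
From \eqref{dir} we get
\begin{equation}\label{eps}
\eps|T|^2\le n\le2J_F,\qquad \eps=\frac{1-k^2}{1+k^2}=\frac{2K}{K^2+1}.
\end{equation}
Theorem \ref{sharp} will follow from the next estimate.

\begin{prop}\label{main}
Let $0<b<3/4$ and $\beta=b\eps$. If $K\ge K_0(b)$, $2B\Subset\Omega$ and $F$ is injective in $2B$, then
\[
\fint_Bn^{1+\beta}\le C(b,K)\Big(\fint_{2B}n\Big)^{1+\beta}.
\]
\end{prop}

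This section contains the local estimates needed for the proof. All discs are assumed to lie well inside a region where $F$ is injective, so $n>0$ almost everywhere there. We write $C_0$ for absolute constants, and \emph{no constant in this section depends on $K$}. Since $F$ is open, integration over circles gives
\begin{equation}\label{diam}
\diam F(\D(z,r))\le\frac{C_0}r\int_{\D(z,2r)}t .
\end{equation}

\subsection{Averages}

Let $r_i=2^{-i}$, and let $P_iu(z)$ be the mean of $u$ over $\D(z,r_i)$. The infinite product $P_iP_{i+1}\cdots$ is convolution with a probability density $\varphi_i(z)=r_i^{-2}\varphi_0(z/r_i)$ supported in $\overline{\D}_{2r_i}$. This density is smooth, since its Fourier transform decays faster than any power. For a function $u$ we write $u_i=\varphi_i*u$, so that $u_i=P_iu_{i+1}$. Note that $T_i$ is the Hessian of $f_i$, and that in general $n_i\ne n(T_i)$.

With the variance $V_i[u]=P_i|u|^2-|P_iu|^2$, define
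\begin{gather*}
e_i=V_i[T_{i+1}],\qquad e_i'=V_i[t_{i+1}],\qquad v_i=V_i\big[\sqrt{n_{i+1}}\big],\\
h_i=P_i(n_{i+1}\log n_{i+1})-n_i\log n_i\ge0 .
\end{gather*}
We call $e_i$ the energy and $h_i$ the entropy at scale $r_i$.

\begin{lem}\label{basic}
Let $B$ be a disc and $B^+$ its $r_i$-neighbourhood.
\begin{enumerate}
\item If $|y|\le r_i$, then $\int_B|u(\cdot+y)-u|^2\le C_0\int_{B^+}V_i[u]$. If $B$ has radius at most $20r_i$, the same bound holds for $\int_B|u-\fint_Bu|^2$.
\item With norms in $L^2(B)$,
\[
\|T_{i+1}-T_i\|+r_i\|\nabla T_i\|+r_i^{-1}\|Df_{i+1}-Df_i\|\le C_0\Big(\int_{B^+}e_i\Big)^{1/2}.
\]
Likewise $\|t_{i+1}-t_i\|^2\le C_0\int_{B^+}e_i'$.
\item Let $q$ be either of the quadratic forms $T\mapsto J_F$, $T\mapsto n$. Let $U$ be the Hessian of a $W^{2,2}$-function, and let $\zeta$ be Lipschitz and supported in $\overline B$. Then
\begin{multline*}
\Big|\int\zeta\,\big(q(T_{i+1}-U)-q(T_i-U)\big)\Big|\\
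\le C_0\,r_i\|\nabla\zeta\|_\infty\Big(\int_{B^+}e_i\Big)^{1/2}\big(\|T_i-U\|+\|T_{i+1}-U\|\big).
\end{multline*}
\end{enumerate}
\end{lem}

\begin{proof}
For (1), compare both $u(z)$ and $u(z+y)$ with $P_iu(x)$, average over $x\in\D(z,r_i)\cap\D(z+y,r_i)$, and integrate in $z$. The second claim follows by dividing segments in $B$ into $40$ equal steps.

For (2), write $\delta_yu=u(\cdot+y)-u$. The difference $T_i-T_{i+1}$ is the mean of $\delta_yT_{i+1}$ over $|y|\le r_i$. By the divergence theorem, $r_i\nabla T_i$ is a bounded multiple of the mean of $\delta_yT_{i+1}\otimes y/|y|$ over $|y|=r_i$. Since $y$ has mean zero, $Df_i-Df_{i+1}$ is the mean over $|y|\le r_i$ of $\int_0^1\delta_{sy}D^2f_{i+1}\,y\,ds$. Now apply (1).

For (3), the difference in the integrand is the bilinear expression $q(T_{i+1}-T_i,\,T_{i+1}+T_i-2U)$. This is a sum of terms $da\wedge da'$ in which $a$ is a component of $Df_{i+1}-Df_i$. Use $\int\zeta\,da\wedge da'=-\int a\,d\zeta\wedge da'$ and (2).
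\end{proof}

\begin{lem}\label{entropy}
Let $n^*$ be the supremum of $n_{i+1}$ over $\D(z,r_i)$. Then
\begin{enumerate}
\item $P_i(n_{i+1}^{1+\beta})(z)-n_i(z)^{1+\beta}\le\beta(1+\beta)(n^*)^\beta h_i(z)$;
\item $h_i(z)\le3\big(\osc_{\D(z,r_i)}\sqrt{n_{i+1}}\big)^2$;
\item $\int_{\D(x,r)}h_i\le\log4\cdot m(\D(x,r+2r_i))$.
\end{enumerate}
\end{lem}

\begin{proof}
The function $\beta(1+\beta)(n^*)^\beta a\log a-a^{1+\beta}$ is convex on $[0,n^*]$, which gives (1). For (2), put $\psi(a)=a\log(a/n^*)-a+n^*\ge0$. Then $h_i(z)\le P_i\psi(n_{i+1})(z)$, and the inequality $\log x\le x-1$ shows that $\psi(a)\le3(\sqrt{n^*}-\sqrt a)^2$ on $[0,n^*]$.

For (3), note that $h_i(z)$ depends only on the restriction of $m$ to $\D(z,2r_i)$. It is a sublinear function of $m$, because $a\log(a/a')$ is convex and homogeneous in $(a,a')$. For a unit point mass, scaling gives $\int h_i=\int\varphi_{i+1}\log\varphi_{i+1}-\int\varphi_i\log\varphi_i=\log4$.
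\end{proof}

\subsection{Concentration at a point}

The constant in Theorem \ref{sharp} comes from the following computation.

\begin{lem}\label{fourier}
If $u\in C_0^\infty(\C)$ has Hessian $U$, then
\[
\int_0^\infty\Big(\int_{\D_r}n(U)\Big)^+\frac{dr}r\le\frac23\int_\C|U|^2 .
\]
\end{lem}

\begin{proof}
Let $u^\nu$ be the part of $u$ with angular dependence $e^{i\nu\phi}$, and let $U^\nu$ be its Hessian. Write $u^\nu_z=a_\nu(r)e^{i(\nu-1)\phi}$ and $u^\nu_{\bz}=b_\nu(r)e^{i(\nu+1)\phi}$. By \eqref{two} and Green's formula,
\[
\int_{\D_r}n(U)=\pi\sum_\nu\big((\nu-1)|a_\nu|^2+(\nu+1)|b_\nu|^2\big).
\]
Plancherel's theorem gives $\int|Du^\nu_z|^2=\int|Du^\nu_{\bz}|^2=\int|U^\nu|^2$. Keeping only the angular derivatives, we obtain
\[
(\nu-1)^2\int_0^\infty|a_\nu|^2\frac{dr}r\le\frac1{2\pi}\int|U^\nu|^2,\qquad(\nu+1)^2\int_0^\infty|b_\nu|^2\frac{dr}r\le\frac1{2\pi}\int|U^\nu|^2 .
\]
So the positive terms of mode $\nu$ contribute at most $\frac12c_\nu\int|U^\nu|^2$. Here $c_\nu=\frac1{\nu-1}+\frac1{\nu+1}$ for $\nu\ge2$, $c_1=\frac12$, $c_0=1$, and $c_\nu=0$ for $\nu<0$. All these numbers are at most $4/3$, and the $U^\nu$ are orthogonal.
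\end{proof}

\begin{lem}\label{point}
Let $0<\eta<1$, let $l$ and $S\ge1$ be integers, and let $B=\D(x,8r_l)$. Then
\begin{multline*}
S\log4\cdot m(\D(x,r_{l+S}))\le\Big(\frac43+\eta\Big)\sum_{l\le i<l+S}\int_Be_i\\
+C_\eta\sum_{i\ge l+S}\Big(\frac{r_i}{r_{l+S}}\Big)^{1/2}\int_Be_i+C_\eta\,r_l^{-2}\Big(\int_Bt\Big)^2 ,
\end{multline*}
where $C_\eta$ depends only on $\eta$.
\end{lem}

\begin{proof}
Take $x=0$ and $l=0$. Denote the two sums by $\Sigma$ and $\Sigma'$, and put $\Theta=(\int_Bt)^2$. Let $\sigma=\min\{S\log4,\log^+|z|^{-2}\}$. The left side is at most $\int\sigma n$.

Let $u=\zeta\cdot(f_S-a)$, where $\zeta$ is smooth with $\chi_{\D_1}\le\zeta\le\chi_{\D_2}$ and $a$ is affine. By the Sobolev-Poincar\'e inequality we can choose $a$ so that $\|U\|_2\le\|T_S\|_{L^2(\D_2)}+C_0\sqrt\Theta$. Lemma \ref{fourier} gives
\[
\int\sigma\,n(T_S)=2\int_{r_S}^1\int_{\D_r}n(U)\,\frac{dr}r\le\frac43\|U\|_2^2 .
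\]
Since $P_i|T_{i+1}|^2=|T_i|^2+e_i$, we have
\[
\int_{\D_{2+2r_{i+1}}}|T_{i+1}|^2\le\int_{\D_{2+2r_i}}\big(|T_i|^2+e_i\big).
\]
Iterating, $\|T_S\|^2_{L^2(\D_2)}\le\Sigma+C_0\Theta$.

It remains to replace $T_S$ by $T$. For $i\ge S$, Lemma \ref{basic}(2) gives
\[
\|T_i\|_{L^2(\D_1)}\le(\Sigma+C_0\Theta)^{1/2}+C_0(r_i/r_S)^{-1/4}\sqrt{\Sigma'} .
\]
Also $\|\nabla\sigma\|_\infty\le2/r_S$. Summing Lemma \ref{basic}(3) over $i\ge S$, we get
\[
\Big|\int\sigma\,(n-n(T_S))\Big|\le C_0\sqrt{\Sigma'}\,(\Sigma+\Theta+\Sigma')^{1/2}.
\]
Young's inequality completes the proof.
\end{proof}

\subsection{Estimates on dyadic squares}

Fix $0<\eta<1/4$ and an integer $d\ge2$ with $r_d^{1/2}\le\eta$. A square of generation $l$ is a dyadic square $Q$ of side $r_l$. We write $z_Q$ for its centre and $Q^a=\D(z_Q,ar_l)$. On $Q$ we shall estimate the entropy $h_j$, where always $j=l+2d$. Put
\[
M_Q=m(Q^2),\quad\Theta_Q=r_l^{-2}\Big(\int_{Q^{10}}t\Big)^2,\quad E_Q=\sum_{i\ge l}\Big(\frac{r_i}{r_l}\Big)^{1/2}\int_{Q^{20}}(e_i+e_i').
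\]

In the next two proofs we rescale $f$ and $\cH$ so that $z_Q=0$, $l=0$ and $M_Q=1$, and we write $E=E_Q$. Let $T^0$ and $t^0$ be the means of $T_1$ and $t_1$ over $\D_{11}$. By Lemma \ref{basic}, for $i\ge1$,
\begin{equation}\label{growth}
\Big(\int_{\D_{20}}e_i\Big)^{1/2}+\|T_i-T^0\|_{L^2(\D_{11})}+\|t_i-t^0\|_{L^2(\D_{11})}\le C_0\,r_i^{-1/4}\sqrt E .
\end{equation}

We first treat squares on which the Hessian is large compared with the mass $m$. Let $\lambda_i=(1+t_i^2/n_i)^{1/2}$ and $\tilde v_i=\lambda_iv_i\,\chi_{\{\lambda_i\ge2\}}$.

\begin{lem}\label{large}
There is $R=R(\eta,d)$ such that, if $E_Q\le M_Q/\eta$ and $\Theta_Q\ge RM_Q$, then $\int_Qh_j\le\eta\int_{Q^1}\tilde v_{j+1}$.
\end{lem}

\begin{proof}
For any constant $c\ge0$ we have $|\sqrt{n_{j+1}}-c|^2\le P_{j+1}|\sqrt{n_{j+2}}-c|^2$. Hence Lemmas \ref{entropy}(2) and \ref{basic}(1) give $h_j(z)\le C_0\fint_{\D(z,2r_j)}v_{j+1}$, and so $\int_Qh_j\le C_0\int_{\D_1}v_{j+1}$.

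Next, $t^0\ge\sqrt R/(121\pi)$. On $\D_1$ we have $n_{j+1}\le C(d)$, and $t_{j+1}=P_{j+1}t_{j+2}\ge t^0-C(d)\eta^{-1/2}$ by \eqref{growth}. Thus $\inf_{\D_1}\lambda_{j+1}\to\infty$ as $R\to\infty$, uniformly in $f$.
\end{proof}

Fix this $R$. For the remaining squares we measure the nonlinearity of the structure field by
\[
\omega(w,s)^2=s^{-2}\inf_{a\text{ affine}}\fint_{\D(w,s)}|\cH-a|^2 .
\]
Since $\cH$ is $1$-Lipschitz, Dorronsoro's theorem \cite{Dorronsoro} says that $\omega^2\,dw\,ds/s$ is a Carleson measure with an absolute constant. By the Carleson embedding theorem \cite[Chapter II]{Stein},
\begin{equation}\label{carleson}
\int_0^\infty\!\!\int_\C\omega(w,s)^2\Big(\fint_{\D(w,s)}|u|\Big)^2dw\,\frac{ds}s\le C_0\int_\C|u|^2 .
\end{equation}
Let $s_Q=C_1\sqrt{RM_Q}$. By \eqref{diam}, we can choose the absolute constant $C_1$ so that $\diam F(Q^5)\le s_Q/2$ whenever $\Theta_Q\le RM_Q$.

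\begin{lem}\label{linear}
Suppose $E_Q\le M_Q/\eta$ and $\Theta_Q\le RM_Q$. Then for all $x\in Q^2$ and $s\in[s_Q,2s_Q]$,
\[
\int_Qh_j\le C_0\,\eta\,E_Q+C(\eta,d,R)\,M_Q\,\omega(F(x),s)^2 .
\]
\end{lem}

\begin{proof}
In this proof $C$ may depend on $\eta,d,R$. Let $D=\D(F(x),s)$ and $\omega=\omega(F(x),s)$. Let $Lw+c$ be the best real affine approximation of $\cH$ in $L^2(D)$. Integration by parts shows that $L$ is the mean of $D\cH$ with respect to the weight $s^2-|w-F(x)|^2$ on $D$. So $L$ has operator norm at most $1$. The function $\phi(w)=\cH(w)-Lw-c$ is $2$-Lipschitz, and $\|\phi\|_{L^2(D)}\le C\omega$. Put
\[
\Phi=\phi\circ F=G-LF-c,\qquad\varrho=\|\Phi\|_{L^2(\D_4)} .
\]

\smallskip
\noindent\emph{Step 1. An affine approximation of $F$.}\quad
We have $E\le C$, and $|T^0|\le C$ because $|T_1|\le C_0\sqrt R$ on $\D_1$. Let $q$ be as in Lemma \ref{basic}(3), and let $\zeta$ be Lipschitz and supported in $\D_4$. Summing that estimate over $i\ge I\ge1$ and using \eqref{growth}, we get
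\begin{equation}\label{tail}
\Big|\int\zeta\,\big(q(T)-q(T_I)\big)\Big|\le C\|\nabla\zeta\|_\infty\,r_I^{1/2}\sqrt E .
\end{equation}
Taking $I=1$ and using \eqref{growth} again,
\[
\Big|\int\zeta\,\big(q(T)-q(T^0)\big)\Big|\le C\|\nabla\zeta\|_\infty\sqrt E .
\]
Apply this with $\chi_{\D_2}\le\zeta\le\chi_{\D_3}$, recalling that $m(\D_2)=1$ and $n\le2J_F$. Then apply it with $\zeta=\varphi_{j+1}(z-\cdot)$. We find $E_0=E_0(\eta,d,R)>0$ such that, if $E\le E_0$, then $q(T^0)\ge1/100$ for both forms and
\begin{equation}\label{lower}
n_{j+1}\ge1/100\qquad\text{on }\D_1 .
\end{equation}

We claim that there is an affine map $F^0$ with
\begin{equation}\label{affine}
J_{F^0}\ge1/100,\qquad|DF^0|\le C,\qquad\|F-F^0\|_{L^2(\D_4)}\le C\sqrt E .
\end{equation}
If $E\le E_0$, let $DF^0$ be the matrix determined by $T^0$. Then \eqref{affine} follows from Lemma \ref{basic}(2), \eqref{growth} and Poincar\'e's inequality. If $E>E_0$, take $F^0(z)=F(0)+z$ and use $\diam F(\D_5)\le C$.

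\smallskip
\noindent\emph{Step 2. The size of $\Phi$.}\quad
The function $\delta=|F-F^0|$ is bounded by $C$ on $\D_4$. So for small $\kappa>0$ and $z\in\D_4$, the disc $\D(F(z),\kappa\delta(z))$ lies in both $D$ and $\D(F^0(z),2\delta(z))$. Comparing $\phi(F(z))$ with the mean of $\phi$ over this disc gives
\[
|\Phi(z)|\le2\kappa\,\delta(z)+4\kappa^{-2}\cM(\phi\chi_D)(F^0(z)).
\]
Here $\cM$ is the uncentred Hardy-Littlewood maximal operator. By \eqref{affine} and the maximal theorem,
\begin{equation}\label{Phi}
\varrho\le C\kappa\sqrt E+C\kappa^{-2}\omega .
\end{equation}

\smallskip
\noindent\emph{Step 3. The oscillation of $\sqrt{n_{j+1}}$.}\quad
Let $\Lambda=2^{-1/2}(\mathrm{Id}-L^tL)^{1/2}DF$, and let $I>j+1$. Since $DG=L\,DF+D\Phi$, formula \eqref{two} gives
\begin{equation}\label{square}
\begin{aligned}
\big|n(T_I)-|\Lambda_I|^2\big|&\le|D\Phi_I|\,|T_I|,\\
\big|n(T_I-T_d)-|\Lambda_I-\Lambda_d|^2\big|&\le|D\Phi_I-D\Phi_d|\,|T_I-T_d| .
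\end{aligned}
\end{equation}
Moreover $|D\Phi_I|+|D\Phi_d|\le C_I\varrho$ on $\D_2$, where $C_I$ may depend on $I$ as well.

Put $\psi=(\varphi_{j+1}*|\Lambda_I|^2)^{1/2}$. By \eqref{tail} and \eqref{square}, on $\D_1$ we have
\[
|n_{j+1}-\psi^2|\le\tau:=Cr_I^{1/2}\sqrt E+C_I\varrho .
\]
If $E\le E_0$, then \eqref{lower} gives $|\sqrt{n_{j+1}}-\psi|^2\le100\tau^2$. If $E>E_0$, then $|\sqrt{n_{j+1}}-\psi|^2\le\tau\le\eta E+\tau^2/(\eta E_0)$. So we can fix $I=I(\eta,d,R)$ such that in both cases
\begin{equation}\label{psi}
|\sqrt{n_{j+1}}-\psi|^2\le2\eta E+C\varrho^2\qquad\text{on }\D_1 .
\end{equation}

By the triangle inequality in $L^2(\varphi_{j+1})$,
\[
\big(\osc_{\D(z,r_j)}\psi\big)^2\le C_0\fint_{\D(z,2r_j)}|\Lambda_I-\Lambda_d(z)|^2 .
\]
Therefore Lemma \ref{entropy}(2) and \eqref{psi} give
\[
\int_Qh_j\le C_0\int_{\D_1}|\Lambda_I-\Lambda_d|^2+C_0\,r_j^2\int_{\D_1}|\nabla T_d|^2+C_0\eta E+C\varrho^2 .
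\]
As $r_j=r_d^2$, the second term is at most $C_0r_d^{3/2}E$ by Lemma \ref{basic}(2). For the first term take $\chi_{\D_1}\le\zeta\le\chi_{\D_2}$. Lemma \ref{basic}(3) with $U=T_d$, together with \eqref{growth}, gives
\[
\Big|\int\zeta\,n(T_I-T_d)\Big|\le C_0\sum_{i\ge d}r_i^{1/2}E\le C_0\eta E .
\]
By \eqref{square}, the first term is thus at most $C_0\eta E+C\varrho\sqrt E$. Altogether $\int_Qh_j\le C_0\eta E+C\varrho^2$. Inserting \eqref{Phi} with $\kappa$ small enough proves the lemma.
\end{proof}

\section{Sobolev estimates for large distortion}

We now sum the local estimates against a slowly varying weight.

\begin{proof}[Proof of Proposition \ref{main}]
Let $B=\D_1$. We shall choose $\eta$ in terms of $b$. Then $d$ and $R$ are as above, and $S$ will be a large integer depending on $\eta$ and $R$. Constants $C$ may depend on these parameters but not on $K$, which is chosen last.

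Fix an integer $N$ and radii $1\le\rho<\rho'\le2$. From now on $T$, $t$ and $n$ are set equal to zero outside $\D_{\rho'}$, and $\lambda_i=1$ where $n_i=0$. The local estimates remain valid for squares with $Q^{30}\subset\D_{\rho'}$.

\smallskip
\noindent\emph{Step 1. The weights.}\quad
Let $W_i(z)$ be the supremum of $(\fint_{B'}n)^\beta$ over all closed discs $B'\supset\D(z,2r_i)$ of radius at least $r_N$. Define $W(z)$ in the same way, requiring only $z\in B'$, and put $\bM=\int Wn$. The definition gives
\[
P_iW_i\le W_{i+1},\qquad W_i\le W,\qquad\int W_in_i\le\bM .
\]
For a square $Q$ of generation $l$, let $W_Q=\sup_QW_j$. Dilating a disc by a fixed factor changes its mean by at most a fixed factor from below. Hence, for $K$ large,
\begin{equation}\label{slow}
W_Q\le C^\beta W_i\le(1+\eta)W_i\qquad\text{on }Q^{30},\text{ for all }i\ge l .
\end{equation}
Also $W(z)\le(9\cM n_N(z'))^\beta$ when $|z-z'|\le2r_N$. The norm of $\cM$ on $L^{1+\beta}$ is at most $C_0/\beta$, so H\"older's inequality gives
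\begin{equation}\label{Mbound}
\bM\le(C_0/\beta)^\beta\int n_N^{1+\beta}.
\end{equation}

\smallskip
\noindent\emph{Step 2. Summation by parts.}\quad
For any functions $g_i\ge0$, the inequality $P_iW_i\le W_{i+1}$ implies
\[
\sum_{i_0\le i<i_1}\int W_i\,(P_ig_{i+1}-g_i)\le\int W_{i_1}g_{i_1}.
\]
By \eqref{eps}, $|T_i|^2\le t_i^2\le n_i/\eps$. The choices $g_i=|T_i|^2$ and $g_i=t_i^2$ thus give
\begin{equation}\label{energy}
\sum_i\int W_ie_i\le\frac\bM\eps,\qquad\sum_i\int W_ie_i'\le\frac\bM\eps .
\end{equation}

Next consider the Bellman function $\mathcal B_i=\lambda_in_i=\sqrt{n_i(n_i+t_i^2)}$. Fix $z$ with $n_i(z)>0$, and write $\lambda=\lambda_i(z)$, $a=\sqrt{n_{i+1}}$ and $a'=(n_{i+1}+t_{i+1}^2)^{1/2}$. Expanding the square shows that, at $z$,
\[
2\lambda\,(\mathcal B_i-P_i\mathcal B_{i+1})=P_i(\lambda a-a')^2-e_i' .
\]
Since $a'$ is the length of the vector $(a,t_{i+1})$, we have $V_i[a']\le v_i+e_i'$. Therefore
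\[
P_i(\lambda a-a')^2\ge V_i[\lambda a-a']\ge\tfrac12\lambda^2v_i-v_i-e_i' .
\]
Treating $\lambda\ge2$ and $\lambda<2$ separately, we find $\mathcal B_i-P_i\mathcal B_{i+1}\ge\tilde v_i/8-e_i'$. This is trivial where $n_i=0$. The choice $g_i=\sqrt{2/\eps}\,n_i-\mathcal B_i\ge0$ now gives
\begin{equation}\label{bellman}
\sum_i\int W_i\tilde v_i\le C_0\,\frac\bM\eps .
\end{equation}

\smallskip
\noindent\emph{Step 3. Four types of squares.}\quad
Let $j_0$ be the least integer with $40\cdot4^dr_{j_0}\le\rho'-\rho$. For $j_0\le j<N$, consider the squares of generation $l=j-2d$ that meet $\D_{\rho+2r_j}$. They satisfy $Q^{30}\subset\D_{\rho'}$. We claim that the sum over all these squares obeys
\begin{equation}\label{claim}
\sum_QW_Q\int_Qh_j\le\Big(\frac43+C_0\eta\Big)\frac\bM\eps+C\,\bM .
\end{equation}
Call $x$ a \emph{concentration point} of generation $l$ if
\[
m(\D(x,r_{l+S}))\ge(1-\eta)\,m(\D(x,17r_l)).
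\]
Each square is assigned to the first of the following types that applies.
\begin{enumerate}
\item[(I)] $E_Q\ge M_Q/\eta$.
\item[(II)] $\Theta_Q\ge RM_Q$.
\item[(III)] $Q^2$ contains a concentration point of generation $l$.
\item[(IV)] All other squares.
\end{enumerate}
By \eqref{slow}, \eqref{energy} and bounded overlap within each generation,
\begin{equation}\label{sumE}
\sum_QW_QE_Q\le C_0\,\bM/\eps .
\end{equation}
For type (I), Lemma \ref{entropy}(3) gives $\int_Qh_j\le2\eta E_Q$. For type (II) we use Lemma \ref{large} and \eqref{bellman}. Together these two types contribute at most $C_0\eta\bM/\eps$.

\smallskip
\noindent\emph{Step 4. Squares of type} (III).\quad
Fix $l$ and choose a concentration point in $Q^2$ for each such square. Among these points select a maximal set $\mathcal X_l$ with mutual distances at least $16r_l$. Put $m_x=m(\D(x,r_{l+S}))>0$.

If two concentration points $x,x'$ are closer than $16r_l$, their discs of radius $r_{l+S}$ must meet. Otherwise we would have both $m_{x'}\le\frac\eta{1-\eta}m_x$ and $m_x\le\frac\eta{1-\eta}m_{x'}$. So every square of type (III) lies in $\D(x,4r_l)$ for some $x\in\mathcal X_l$. By Lemma \ref{entropy}(3),
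\[
\int_{\D(x,4r_l)}h_j\le\frac{\log4}{1-\eta}\,m_x .
\]

Apply Lemma \ref{point} at $x$, with $B_x=\D(x,8r_l)$. If $x$ was chosen for the square $Q$, the last term in that lemma is at most $C_\eta\Theta_Q\le C_\eta RM_Q\le2C_\eta Rm_x$. For $S$ large this term can be absorbed, and we obtain
\[
\int_{\D(x,4r_l)}h_j\le\frac{\frac43+C_0\eta}S\sum_{l\le i<l+S}\int_{B_x}e_i+\eta\sum_{i\ge l+S}\Big(\frac{r_i}{r_{l+S}}\Big)^{1/2}\int_{B_x}e_i .
\]
The discs $B_x$, $x\in\mathcal X_l$, are disjoint. Each index $i$ occurs in the first sum for at most $S$ values of $l$. By \eqref{slow} and \eqref{energy}, type (III) therefore contributes at most $(\frac43+C_0\eta)\bM/\eps$.

\smallskip
\noindent\emph{Step 5. Squares of type} (IV).\quad
Say that such a square \emph{uses} the pair $(x,s)$ if $x\in Q^2$ and $s_Q\le s\le2s_Q$. We first show that each pair is used by at most $C$ squares.

Each generation contains at most $C_0$ of them. Suppose $Q_1,\dots,Q_\nu$ use $(x,s)$, with $\nu\ge2$ and generations $l_{i+1}\ge l_i+S+5$. Put $\mu_i=m(\D(x,17r_{l_i}))$. As $x$ is not a concentration point of generation $l_i$, we have $\mu_{i+1}\le(1-\eta)\mu_i$. On the other hand, \eqref{eps} and the injectivity of $F$ give
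\[
\mu_2\le m(Q_1^3)\le2|F(Q_1^3)|\le2\pi s^2,\qquad\mu_\nu\ge M_{Q_\nu}\ge\frac{s^2}{4C_1^2R}.
\]
Hence $\nu\le C$, as required.

Let $u=(Wn/J_F)^{1/2}\circ F^{-1}$ on $F(\D_{\rho'})$ and $u=0$ elsewhere. Then $\int u^2=\bM$. If $Q$ uses $(x,s)$, then $F(Q^2)\subset\D(F(x),s)$. By \eqref{eps} and \eqref{slow},
\[
\int_{\D(F(x),s)}u\ge\int_{Q^2}(WnJ_F)^{1/2}\ge\tfrac12W_Q^{1/2}M_Q .
\]
Since $s^2\le CM_Q$, this gives $W_Q\le C(\fint_{\D(F(x),s)}u)^2$. We average Lemma \ref{linear} over the pairs used by $Q$:
\begin{multline*}
W_Q\int_Qh_j\le C_0\eta\,W_QE_Q\\
+C\int_{Q^2}\int_{s_Q}^{2s_Q}\omega(F(x),s)^2\Big(\fint_{\D(F(x),s)}u\Big)^2\frac{ds}s\,dm(x).
\end{multline*}
The image of $m$ under $F$ is at most twice Lebesgue measure. Summing over $Q$ and using \eqref{sumE} and \eqref{carleson}, we see that type (IV) contributes at most $C_0\eta\bM/\eps+C\bM$. This proves \eqref{claim}.

\smallskip
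\noindent\emph{Step 6. Conclusion.}\quad
For $1\le r\le2$, let $\Psi(r)=\int(\varphi_N*(n(D^2f)\chi_{\D_r}))^{1+\beta}$, where $n(D^2f)$ denotes the original density \eqref{two}. Then $\Psi(\rho')=\int n_N^{1+\beta}$. If $N>j_0$, telescoping gives
\[
\Psi(\rho)\le\int_{\D_{\rho+2r_N}}n_N^{1+\beta}\le\int n_{j_0}^{1+\beta}+\sum_{j_0\le j<N}\int_{\D_{\rho+2r_j}}\big(P_j(n_{j+1}^{1+\beta})-n_j^{1+\beta}\big).
\]
For $j<N$ we have $\sup_{\D(z,r_j)}n_{j+1}^\beta\le C_0^\beta W_j(z)$. So Lemma \ref{entropy}(1), \eqref{claim} and \eqref{Mbound} yield
\begin{equation}\label{iterate}
\Psi(\rho)\le\vartheta\,\Psi(\rho')+C(\rho'-\rho)^{-2\beta}\Big(\int_{\D_2}n(D^2f)\Big)^{1+\beta},
\end{equation}
where
\[
\vartheta=(1+\beta)\Big(\frac{C_0}\beta\Big)^\beta\Big[b\Big(\frac43+C_0\eta\Big)+C\beta\Big].
\]
If $N\le j_0$, then \eqref{iterate} holds trivially.

Choose $\eta$ so that $b(\frac43+C_0\eta)<1$. As $K\to\infty$ we have $\beta\to0$ and $\beta^\beta\to1$, so $\vartheta<1$ for $K\ge K_0(b)$. The function $\Psi$ is bounded on $[1,2]$. The standard iteration lemma \cite[Lemma 6.1]{Giusti} therefore removes the term $\vartheta\Psi(\rho')$ and bounds $\Psi(1)$ by $C(b,K)(\int_{\D_2}n(D^2f))^{1+\beta}$, independently of $N$. Letting $N\to\infty$ and using Fatou's lemma completes the proof.
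\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Choose $b$ with $c<4b<3$. For large $K$, the exponent $\beta=b\eps$ satisfies $c/K<2\beta<3/K$. By \eqref{eps} it suffices to show that $n\in L^{1+\beta}_{\loc}$. We may assume that $F$ is not constant. Then $F$ is locally injective outside a discrete set of branch points, and Proposition \ref{main} applies there.

Near a branch point $z_0$ we can write $F=F(z_0)+\phi^\nu$, where $\nu\ge2$ and $\phi$ is $K$-quasiconformal with $\phi(z_0)=0$. With constants now depending on $f$, Morrey's theorem gives $|F(z)-F(z_0)|\le C|z-z_0|^{2/K}$. By the quasisymmetry of $\phi$, there is $\kappa>0$ such that $F$ is injective on $\D(z,2\kappa|z-z_0|)$ for all $z\ne z_0$ near $z_0$. By \eqref{eps}, such a disc has $m$-measure at most $C|z-z_0|^{4/K}$. Cover an annulus by a bounded number of the discs $\D(z,\kappa|z-z_0|)$. Proposition \ref{main} then gives
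\[
\int_{r<|z-z_0|<2r}n^{1+\beta}\le Cr^2\big(r^{4/K-2}\big)^{1+\beta}\le Cr^{1/K}.
\]
This is summable over dyadic $r\to0$, so $n^{1+\beta}$ is integrable near $z_0$.

Thus $\liminf_{K\to\infty}K(p^*(K)-2)\ge3$. The opposite inequality follows from \eqref{range}.
\end{proof}

\section{Sobolev regularity for the Leray-Lions equation}

\begin{proof}[Proof of Corollary \ref{LLcor}]
By \cite[Theorem 5 and Remark 6]{ACFJK}, on any disc the solutions of equations \eqref{LL} with \eqref{strong} are exactly the real parts of solutions of equations \eqref{bel} with \eqref{lip}, for the same $K$. Hence $u\in W^{2,p}_{\loc}$ for $p<p^*(K)$, and Theorems \ref{beyond} and \ref{sharp} apply. Conversely, $\operatorname{Re}f_0$ solves such an equation. Its Hessian is nonzero and homogeneous of degree $\gamma-1$. It therefore fails to be in $L^p$ near the origin when $p\ge2/(1-\gamma)=2+3/(K-1)$.
\end{proof}

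\end{document}
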